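# Optimal snapshot tests for ground-stateable quantum many-body states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ground states of local Hamiltonians are rare among many-body wave functions, and one would like to recognize them without being told a Hamiltonian. Entanglement Clustering does this empirically from Monte Carlo snapshots. Here we give a test that is provably correct for every pure input state and needs no spectral gap. On $n$ lattice sites, $O(n^2/\epsilon^2)$ snapshots separate ground-stateable states from states at trace distance $\epsilon$ from all of them. A snapshot may be a Monte Carlo sample with its amplitude, or one measured copy of the state. For a sufficiently large fixed interaction range the bound is optimal. If a gap $\Delta$ is required, the number of copies is $\Theta(n\min\{n,\log(1/\Delta)\}/\epsilon^2)$ for all $\Delta$ below an inverse polynomial. The post-processing is not efficient, and under a standard cryptographic assumption it cannot be. We also examine the band-insulator and toric-code benchmarks of Entanglement Clustering, and prove that some of the states used there as negative examples are ground-stateable.

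## I. Introduction

Is a given wave function the ground state of some local Hamiltonian? Matty, Zhang, Senthil and Kim [1] called such states ground-stateable and proposed Entanglement Clustering (EntanCl) to detect them. EntanCl samples swap-operator data by variational Monte Carlo (VMC), projects the data to a plane, and clusters it. It is accurate on two solvable models. It carries no guarantee, however, and the non-groundstateability of its negative examples is assumed.

Other approaches answer parts of the question. Correlation matrices find Hamiltonians that have the state as an eigenstate [2], but do not say whether it is the lowest one. Yu and Wei [3] learn a unique ground state from its marginals, at a cost growing as $\Delta^{-2}$ in the gap $\Delta$. Huang, Preskill and Soleimanifar [4] cover gapped ground states by discretizing the couplings, and then select a member of the cover. Both bounds diverge as $\Delta\to0$. Li and Parham [5] separate gapped ground states from Haar-random states. We know of no earlier polynomial bound on the data needed without a gap, and of no matching lower bound with or without one.

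Here we supply both. The upper bound rests on the fact that, however small the gap, the ground states of $M$ couplings on $n$ sites can be specified to fixed accuracy with $O(Mn)$ bits. The lower bound comes from a spin chain whose ground state really does store of order $n$ bits per coupling.

Several ingredients are known. Testing or learning a finite family of states with logarithmically many copies appears in Refs. [4,6,7]. Our counting argument combines Dudley's sampling method [8] with Warren's theorem [9]. Our chain is a history-state construction [10], with non-unitary steps as in Ref. [11] and data stored in phases as in Ref. [12]. Related cryptographic hardness results are in Refs. [13,14].

Section II describes the test and Section III proves its optimality. Sections IV and V treat the band insulator and the toric code, and Section VI lists what remains open. Two lemmas are proved in the appendices.

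## II. Methods

Fix Hermitian operators $O_1,\dots,O_M$ of norm at most one on a space of dimension $D$, and set
$$H(J)=\sum_a J_aO_a,\qquad J\in[-1,1]^M .$$
For finite-range interactions on $n$ lattice sites, $M=O(n)$ and $\ln D=O(n)$.

Fix $g\ge1$ and $0\le\Delta\le1$. Let $\mathcal G$ be the set of ground states of those $H(J)$ whose ground space has dimension at most $g$ and gap at least $\Delta$. These are the ground-stateable states, and $\Delta=0$ imposes no gap condition. Some bound on the degeneracy is natural, since otherwise any state with one polarized spin would qualify.

We use the trace distance $d(\psi,\phi)=\sqrt{1-|\langle\psi|\phi\rangle|^2}$. A *test* accepts every $\psi\in\mathcal G$ and rejects every $\psi$ with $d(\psi,\mathcal G)\ge\epsilon$, each with probability at least $2/3$. It is *tolerant* if it also accepts whenever $d(\psi,\mathcal G)\le\epsilon/40$.

There are two kinds of access to $\psi$.

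- **VMC access**, as in Ref. [1]. We draw independent configurations $x$ with probability $|\psi_x|^2$. We can also evaluate $C_x=Z\psi_x$ at any $x$, where the constant $Z\ne0$ is unknown.
- **Copy access.** We receive physical copies of $\psi$.

**Theorem 1.** *Let $0<\epsilon\le1/4$ and*
$$\mathcal E=(M+g)\ln\Big(\frac2\epsilon\min\Big\{D,\frac M\Delta\Big\}\Big).$$
*There is a tolerant test with failure probability at most $\beta$ that uses $O\big((\mathcal E+\ln\beta^{-1})/\epsilon^2\big)$ VMC samples and amplitude evaluations, or that many copies measured one at a time. On accepting, it returns $J$ and a ground state $\phi$ of $H(J)$. The probability that it accepts with $d(\psi,\phi)\geq\epsilon$ is at most $\beta$.*

On a lattice with $g\le n$ and $\epsilon\ge2^{-n}$, we have $\mathcal E=O(n^2)$ even when $\Delta=0$. The test has three steps, which we analyze in turn.

**The first step replaces $\mathcal G$ by a finite set.** It does not involve $\psi$.

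**Lemma 1.** *There is a set $\mathcal N\subset\mathcal G$ with $\ln|\mathcal N|=O(\mathcal E)$ such that every state of $\mathcal G$ is within $\epsilon/40$ of $\mathcal N$.*

The proof is in Appendix A. We store a choice of $J$ with each member of $\mathcal N$.

**The second step selects a candidate.** For distinct $\phi,\chi\in\mathcal N$ define
$$A_{\phi\chi}=\frac{|\phi\rangle\langle\phi|-|\chi\rangle\langle\chi|}{d(\phi,\chi)} .$$
Its nonzero eigenvalues are $\pm1$. Its expectation is $d(\phi,\chi)$ in $\phi$ and $-d(\phi,\chi)$ in $\chi$.

For such an operator $A$ and two VMC samples $x,y$, the quantity
$$\mathrm{Re}\,\frac{\langle x|A|y\rangle}{C_xC_y^*}$$
has mean $\kappa\langle\psi|A|\psi\rangle$, with $\kappa=|Z|^{-2}$. Its second moment is at most $\kappa^2\,\mathrm{Tr}A^2=2\kappa^2$. With copies, a random Clifford measurement gives an unbiased estimate of $\langle\psi|A|\psi\rangle$ with variance at most $3\,\mathrm{Tr}A^2=6$ [15]. In that case set $\kappa=1$.

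The same snapshots serve for every $A$. Put $\eta=\epsilon/8$. Median-of-means estimation with $O(\epsilon^{-2}\ln(|\mathcal N|/\beta))$ snapshots gives estimates $\hat A_{\phi\chi}$ that are all within $\kappa\eta$ of their means, except with probability $\beta/2$.

Select the $\phi\in\mathcal N$ that minimizes the score $\max_{\chi\neq\phi}\hat A_{\chi\phi}$. This rule does not require knowledge of $\kappa$.

Suppose $d(\psi,\mathcal G)\le\epsilon/40$. Then some $\phi_*\in\mathcal N$ is within $\delta=\epsilon/20$ of $\psi$. Replacing $\psi$ by $\phi_*$ changes the expectation of any $A$ by at most $2\delta$. Hence the score of $\phi_*$ is at most $\kappa(2\delta+\eta)$. Any other $\phi$ has score at least
$$\hat A_{\phi_*\phi}\ge\kappa\,[\,d(\phi_*,\phi)-2\delta-\eta\,].$$
The selected state therefore satisfies $d(\phi_*,\phi)\le4\delta+2\eta$, and so
$$d(\psi,\phi)\le5\delta+2\eta=\epsilon/2 .$$

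**The final step checks the candidate with swap snapshots.** We use the swap estimator [16], with $\phi$ as the second replica and the whole system swapped. Draw $x\sim|\psi_x|^2$ and $y\sim|\phi_y|^2$, and form
$$X=\frac{\phi_xC_y}{C_x\phi_y}.$$
Direct summation gives $\mathbb EX=|\langle\psi|\phi\rangle|^2$ and $\mathbb E|X|^2\le1$. Thus $U=1-\mathrm{Re}X$ has mean $u=d(\psi,\phi)^2$ and variance at most $\mathbb E|1-X|^2\le2u$. With copies, let $U$ indicate that a projection onto $\phi$ fails. The same two statements then hold.

Average $U$ over $\lceil32/\epsilon^2\rceil$ fresh snapshots, and vote to accept if the average is at most $\epsilon^2/2$. By Chebyshev's inequality, the vote errs with probability at most $1/4$ both when $u\le\epsilon^2/4$ and when $u\ge\epsilon^2$. A majority of $O(\ln(2/\beta))$ votes reduces the error to $\beta/2$.

If $d(\psi,\mathcal G)\ge\epsilon$, every candidate has $u\ge\epsilon^2$ and is rejected. This proves Theorem 1. ∎

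## III. Optimality

We now show that no other choice of features or classifier can use asymptotically less data.

**Theorem 2.** *There is an absolute constant $r_0$ with the following property. Place $n$ qubits along a path. Suppose that $M\le\mu n$ and that the $O_a$ include all nonidentity Pauli strings on $r_0$ consecutive qubits. Let*
$$g\le n,\qquad 2^{-n}\le\epsilon\le1/4,\qquad 0\le\Delta\le(\epsilon/n)^C,$$
*where $C$ is a sufficiently large constant. Put $B=\min\{n,\log_2(1/\Delta)\}$. For large $n$:*

*(a) Every test needs $\Omega(nB/\epsilon^2)$ copies, even with joint measurements.*

*(b) For $\Delta=0$, every tolerant VMC test needs $\Omega(n^2)$ amplitude evaluations, however many samples it draws.*

*All constants depend only on $\mu$.*

In this regime $\mathcal E=O(nB)$. So (a) matches Theorem 1 in $n$, $\Delta$ and $\epsilon$, and (b) matches it at fixed $\epsilon$. Boxes in any fixed dimension are included, by letting the path wind through the box.

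The hard instances have the form
$$\Psi_z=\sqrt{1-a^2}\,|\varnothing\rangle+\frac a{\sqrt N}\sum_{x\in\{0,1\}^s}z_x|x\rangle,\qquad N=2^s,\quad|z_x|=1. \tag{1}$$
Here $|\varnothing\rangle$ and the $|x\rangle$ label distinct computational basis states of the $n$ qubits. Appendix B proves that many such states are nearly ground states.

**Lemma 2.** *For each deterministic Turing machine there are constants $r_0,C_0$ with the following property. Fix a string $w$. Suppose that on every input $(w,x)$, $x\in\{0,1\}^s$, the machine halts within $S$ tape cells, with output integers $1\le i(x)\le m$ and $t(x)\ge0$. Suppose also that $S\ge\log_2n$ and $C_0(S+m)\le n$.*

*Take complex numbers $\alpha_1,\dots,\alpha_m$ of modulus one and $0<a,\delta\le1/2$. Then the state (1) with $z_x=\alpha_{i(x)}^{\,t(x)}$ is within $\delta$ of the unique ground state of a Hamiltonian with gap at least $(a\delta2^{-S})^{C_0}$. This Hamiltonian is a sum of Pauli strings on $r_0$ consecutive qubits, with coefficients in $[-1,1]$. The basis states in (1) do not depend on $w$ or $\alpha$.*

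### Proof of Theorem 2

We compare independent phases, which give states far from $\mathcal G$, with phases supplied by Lemma 2.

*The machine.* Let $m,\ell$ be powers of two. Write $x=(i,j)$, where $i$ has $\log_2m$ bits and $0\le j<\ell$, so that $N=m\ell$. The string $w$ specifies

- a prime $2^b<p<2^{b+1}$ and a residue $\gamma$ modulo $p$;
- the field $\mathbb F_{2^s}$ and a polynomial of degree at most three over it.

Let $u_j$ be the first $\log_2m$ bits of the value of this polynomial at $j$. The machine outputs
$$i(x)=i\oplus u_j,\qquad t(x)=t_j=\gamma^j\bmod p,$$
where bit strings are identified with $1,\dots,m$. We call $i(x)$ the *row* of $x$. Each row contains one $x$ for each $j$. If $b\ge\log_2n$ and $\ell\le2^b$, space $S=C_1b$ suffices, with $C_1\ge1$ absolute.

*Parameters.* Let $m$ be the largest power of two not exceeding $n/(2C_0)$, and set
$$b=\Big\lfloor\frac B{2C_0C_1}\Big\rfloor,\qquad a=2\epsilon,\qquad\delta=\frac\epsilon{100n}.$$
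Then $C_0(S+m)\le n$ and $2^{-C_0S}\ge\sqrt\Delta$. If $C\ge6C_0$, we also have $(a\delta)^{C_0}\ge(\epsilon/n)^{3C_0}\ge\sqrt\Delta$. The ground states from Lemma 2 therefore belong to $\mathcal G$. By increasing $C$ we can make $b$ exceed any prescribed multiple of $\log n$.

Lemma 1 gives $\ln|\mathcal N|\le C_2nb$. Let $\ell$ be the least power of two with $N\ge32C_2nb$. Then $\ell=O(b)$, with a constant independent of $C$.

*Independent phases give far states.* Let the $z_x$ be independent with mean zero, and put $\varphi_z=N^{-1/2}\sum_xz_x|x\rangle$. For $\chi\in\mathcal N$, let $\chi'$ be the normalized component of $\chi$ orthogonal to $|\varnothing\rangle$, or zero if there is none. Projecting out both $\chi$ and $|\varnothing\rangle$ gives
$$d(\Psi_z,\chi)\ge a\sqrt{1-|\langle\chi'|\varphi_z\rangle|^2}.$$
Hoeffding's inequality for the real and imaginary parts gives
$$\Pr\big(|\langle\chi'|\varphi_z\rangle|\ge1/2\big)\le4e^{-N/16}.$$
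Outside an event of probability $4|\mathcal N|e^{-N/16}=o(1)$, it follows that
$$d(\Psi_z,\mathcal G)\ge\sqrt3\,\epsilon-\epsilon/40>\epsilon. \tag{2}$$
The *far ensemble* takes the $z_x$ independent and uniform on the unit circle.

*Exponents without short relations.* Put $R=10^7$ and $h=\lfloor cb\rfloor$, with $c>0$ a small constant. We claim that $\gamma$ can be chosen so that
$$\sum_j\nu_jt_j\not\equiv0\pmod p\quad\text{for all }\nu\in\mathbb Z^\ell\text{ with }0<\|\nu\|_1\le Rh. \tag{3}$$
The number of such vectors $\nu$ is at most
$$\binom{2\ell+Rh}{Rh}\le\Big[e\Big(1+\frac{2\ell}{Rh}\Big)\Big]^{Rh}\le2^{b/2},$$
where the last inequality holds for small $c$ because $\ell=O(b)$. Since $Rh<p$, each $\nu$ defines a nonzero polynomial in $\gamma$ over $\mathbb F_p$, with fewer than $\ell$ roots. At most $\ell2^{b/2}<p$ values of $\gamma$ are excluded, which proves the claim. Choose $C$ large enough that $h\ge\ln m+12$.

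The *near ensemble* takes $\alpha_1,\dots,\alpha_m$ to be independent uniform $p$th roots of unity, and $z_x=\alpha_{i(x)}^{t(x)}$. The polynomial defining the $u_j$ has uniformly random coefficients. By Lemma 2, every member is within $\delta$ of a state in $\mathcal G$.

*Proof of (a).* Fix the $u_j$ and take $T\le mh/(8a^2)$ copies. Let $\rho_{\rm far}$ and $\rho_{\rm near}$ be the ensemble averages of $|\Psi_z\rangle\langle\Psi_z|^{\otimes T}$. Let $\Pi$ project onto the $T$-tuples of basis states in which no row occurs more than $h$ times.

A matrix element between two such tuples is a fixed coefficient times $\mathbb E\prod_xz_x^{\nu_x}$. The restriction of $\nu$ to each row has $\ell_1$ norm at most $2h$. In the far ensemble the expectation is one if $\nu=0$ and zero otherwise. By (3) and the independence of the $\alpha_i$, the same is true in the near ensemble. Hence
$$\Pi\rho_{\rm far}\Pi=\Pi\rho_{\rm near}\Pi.$$

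Each row count is binomial with parameters $T$ and $a^2/m$. In both ensembles the weight outside $\Pi$ is therefore at most
$$m\Big(\frac{eTa^2}{mh}\Big)^h\le me^{-h}\le e^{-12}.$$
The gentle measurement inequality $\|\rho-\Pi\rho\Pi\|_1\le2\sqrt{1-\mathrm{Tr}\,\Pi\rho}$ now bounds the trace distance between the two averages by $2e^{-6}$.

Replacing each near state by the corresponding exact ground state adds at most $\sqrt T\delta<0.01$. By (2), a test would have to distinguish the resulting ensembles with advantage $1/3-o(1)$. This is impossible, so it needs $T>mh/(8a^2)=\Omega(nB/\epsilon^2)$.

*Proof of (b).* Now $h=\Theta(n)$. Multiply each phase of the near ensemble by an independent $e^{i\xi_x}$. Here $\xi_x$ has the Fejér distribution,
$$\mathbb Ee^{ik\xi}=\max\Big\{0,\,1-\frac{|k|}{R+1}\Big\}.$$
Since $\mathbb E|e^{i\xi}-1|^2=2/(R+1)$, Markov's inequality shows that the state moves by at most $\epsilon/80$, with probability at least $0.99$. It is then within $\epsilon/40$ of $\mathcal G$, so a tolerant test must accept it.

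Given the $u_j$, any $h$ phases in a row are now exactly independent and uniform. Indeed, their Fourier coefficient at $\nu\ne0$ vanishes because of the noise if some $|\nu_j|>R$, and by (3) otherwise. Different rows are independent.

The samples do not depend on $z$. A run on the noisy near ensemble can thus be coupled to a run on the far ensemble until some row is queried more than $h$ times.

In the far run, the set $Q$ of queried points is independent of the $u_j$. Suppose $|Q|\le mh/2$. The number of queries in row $k$ is
$$\sum_j\mathbf 1\big[(k\oplus u_j,\,j)\in Q\big].$$
This is a sum of four-wise independent indicators with total mean at most $h/2$. Its fourth central moment is $O(h^2)$, so it exceeds $h$ with probability $O(h^{-2})$. The coupling therefore fails with probability $O(m/h^2)=o(1)$. A tolerant test needs more than $mh/2=\Omega(n^2)$ evaluations. ∎

The same construction limits the running time.

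**Corollary.** *Assume that there are pseudorandom functions secure against polynomial-time quantum algorithms with superposition queries. Consider the setting of Theorem 2 with $r_0$ a sufficiently large constant, $\Delta=0$ and $\epsilon=1/4$. Then no test on copies, and no tolerant VMC test, runs in polynomial time.*

*Proof.* Take such a function $F_w:\{0,1\}^s\to\{0,1\}$ with key length $s=\lfloor n^{c'}\rfloor$. Choose $c'$ small enough that it can be evaluated in space $o(n)$. Apply Lemma 2 with $m=1$, $\alpha_1=-1$, $t(x)=F_w(x)$, $a=1/2$ and $\delta=2^{-n}$. The resulting state is within $2^{-n}$ of $\mathcal G$.

For a truly random function, (2) holds with probability $1-o(1)$, because $2^s\gg n^2$. Either kind of access to $\Psi_z$ can be simulated efficiently with queries to the function. A polynomial-time test would therefore distinguish $F_w$ from a random function. ∎

## IV. Band Insulator

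The first benchmark of Ref. [1] is the half-filled ring of $L$ cells with
$$\mathcal H=\sum_i(t_1b_i^\dagger a_i+t_2a_{i+1}^\dagger b_i)+\text{h.c.},\qquad|t_1|\ne|t_2|.$$
Let $h(k)$ be its Bloch matrix. Let $\psi_{\mathcal K}$ be the Slater determinant in which the momenta in $\mathcal K$ are promoted to the upper band, and let $\psi_0$ be the ground state.

As the $O_a$ we take all nonidentity even Hermitian Majorana monomials $\Gamma_a$ on $r\ge2$ consecutive cells, normalized by $\Gamma_a^2=1$. Arbitrary interactions and disorder are thus allowed.

**Proposition 3.** *(a) The state $\psi_{\mathcal K}$ is the unique ground state of a hopping Hamiltonian with hops of length at most $|\mathcal K|+1$.*

*(b) Fix $r$ and $0<n_{ex}\le1/2$, and choose $\mathcal K$ uniformly among sets of size $\lfloor n_{ex}L\rfloor$. There is $\epsilon_0(r,n_{ex})>0$ such that, with probability $1-O(1/L)$, the state $\psi_{\mathcal K}$ is at distance at least $\epsilon_0$ from every ground state of every $H(J)$ with $J\neq0$.*

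*Proof.* (a) On the momentum grid, the function
$$q(k)=\prod_{k'\in\mathcal K}\big[\cos(\pi/L)-\cos(k-k')\big]$$
is negative on $\mathcal K$ and positive elsewhere. The Bloch matrix $q(k)h(k)$ has the stated range and no zero modes. Its negative-energy modes are exactly those occupied in $\psi_{\mathcal K}$.

(b) Let $s_k=-1$ on $\mathcal K$ and $s_k=1$ elsewhere. Each two-point Majorana correlator is an average over $k$ of $s_k$ times a bounded function. Its variance is $O(1/L)$, and only $O(r)$ local correlators differ up to translation. Put $\lambda=\sqrt{1-2n_{ex}}$, and let $|a|$ be the degree of $\Gamma_a$. For fixed $\eta>0$, Chebyshev's inequality and Wick's theorem give
$$\big|\langle\Gamma_a\rangle_{\psi_{\mathcal K}}-\lambda^{|a|}\langle\Gamma_a\rangle_{\psi_0}\big|\le\eta\quad\text{for all }a, \tag{4}$$
with probability $1-O(1/L)$.

We now build a state of lower energy. Include each Majorana operator in a random set $\mathcal R$, independently with probability $1-\lambda$. Apply $\rho\mapsto(\rho+\gamma\rho\gamma)/2$ to $|\psi_0\rangle\langle\psi_0|$ for every Majorana operator $\gamma\in\mathcal R$. This deletes all monomials that meet $\mathcal R$. The resulting state $\rho_{\mathcal R}$ satisfies
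$$\mathbb E\,\mathrm{Tr}(\Gamma_a\rho_{\mathcal R})=\lambda^{|a|}\langle\Gamma_a\rangle_{\psi_0}.$$

Let the window $W_a$ consist of the Majorana operators within $r$ cells of $\Gamma_a$. Color the terms with a number of colors depending only on $r$, so that windows of the same color are disjoint. Choose the color with the largest total $\sum|J_a|$, and define
$$\sigma_{\mathcal R}=\rho_{\mathcal R}\prod_{a\text{ of this color},\ W_a\subset\mathcal R}\big(1-\mathrm{sgn}(J_a)\Gamma_a\big).$$
The factors are positive semidefinite and commute, and the trace is one. So $\sigma_{\mathcal R}$ is a state.

A term of $H(J)$ can have a different expectation in $\sigma_{\mathcal R}$ only if it contains one of the inserted $\Gamma_a$. It then lies inside $W_a\subset\mathcal R$, and its expectation vanishes unless it equals $\Gamma_a$. On average, the energy is therefore lowered by at least $c\|J\|_1$, for some $c=c(r,n_{ex})>0$.

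Taking $\eta=c/2$ in (4), we find that $\psi_{\mathcal K}$ lies at least $c\|J\|_1/2$ above the ground energy, simultaneously for all $J$. States at distance $d$ differ in energy by at most $2d\|J\|_1$. We may thus take $\epsilon_0=c/4$. ∎

At fixed excitation density and large $L$, the labels of Ref. [1] are therefore correct. Theorem 1 recovers them with error probability $\beta$ from $O(L^2+\ln\beta^{-1})$ snapshots. At the studied size $L=100$, however, the states with $n_{ex}=2\%$ and $3\%$ are unique ground states of models with hops of length at most three and four.

## V. Toric Code

The second benchmark has qubits on the edges of an $L\times L$ torus, $L\ge3$. Write $A_\square$ for the plaquette product of $\sigma^x$, $B_v$ for the vertex product of $\sigma^z$, and $n_v=(1-B_v)/2$ for the spinon occupation. The negative examples of Ref. [1] are the states $\Phi_N$, the equal-amplitude superpositions of all $\sigma^z$ configurations with $N$ spinons.

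**Proposition 4.** *For even $N$ with $0<N<L^2$, the state $\Phi_N$ is a ground state of a local frustration-free Hamiltonian. It is also a limit of unique ground states of Hamiltonians of fixed range.*

*Proof.* Consider the Hamiltonian of Rokhsar–Kivelson type [17]
$$H_0=\sum_\square(1-A_\square)+\sum_{e=\langle uv\rangle}(1-B_uB_v)(1-\sigma^x_e).$$
Every term is positive semidefinite. A state is in the kernel exactly when its amplitudes are invariant under plaquette flips and under hops of a spinon to an empty neighboring vertex. In particular $H_0\Phi_N=0$.

For $0<N<L^2$, these moves connect all configurations with $N$ spinons. Hops reach every placement of the spinons. Two configurations with the same placement differ by plaquettes and noncontractible loops.

To flip a straight noncontractible loop, first arrange that it contains a spinon and an empty vertex. Then advance each spinon on it to the original position of the next one. This can be done by allowed hops, starting with a spinon that has an empty vertex ahead, and it flips each edge of the loop once. Thus $\Phi_N$ is the only zero mode in its sector.

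Now let
$$V=\sum_{\langle uv\rangle}n_un_v-\frac{2(2N-1)}{L^2-1}\sum_vn_v .$$
This operator conserves spinon number. In a zero mode with $N'$ spinons, all placements are equally likely, so
$$\langle V\rangle=\frac{2N'(N'-1)-2(2N-1)N'}{L^2-1}=\frac{2[(N'-N)^2-N^2]}{L^2-1}.$$
The compression of $V$ to $\ker H_0$ therefore has $\Phi_N$ as its unique lowest state. By first-order degenerate perturbation theory, $H_0+\eta V$ has a unique ground state for small $\eta>0$. This state tends to $\Phi_N$ as $\eta\to0$. ∎

When no gap is required, both clusters in this benchmark consist of ground-stateable states. With $g=4$, $\Delta=0$ and a range that includes these terms, the test of Section II correctly accepts both. The proposition makes no claim about a fixed positive gap.

## VI. Conclusion

We have shown that ground-stateability can be decided for arbitrary pure states, with controlled error and no gap assumption, from $O(n^2/\epsilon^2)$ snapshots. For a sufficiently large fixed range, this is optimal for copies, and optimal in $n$ for tolerant tests with VMC access. Requiring a sufficiently small inverse-polynomial gap lowers the copy complexity to $\Theta(n\log n)$ at fixed accuracy.

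The results concern the amount of data. Our post-processing searches an exponentially large set, so EntanCl remains far faster, and the Corollary indicates that a general test cannot also be fast. We have assumed independent VMC samples and have not addressed mixing times. Three questions remain open: the optimal cost at constant gap, the optimal cost for nearest-neighbor qubit interactions, and the optimal dependence on $\epsilon$ with VMC access.

## Appendix A: Counting Ground States

We prove Lemma 1. Put $\delta=\epsilon/40$, and let $\mathcal N$ be a maximal subset of $\mathcal G$ with pairwise distances greater than $\delta$. It is finite by compactness of the sphere, and it covers $\mathcal G$ by maximality.

Assign a parent Hamiltonian to each member, and sort the members by its degeneracy $k\le g$. It suffices to bound the size $K$ of one class $\psi_1,\dots,\psi_K$. We do this in two ways.

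**Bound without a gap.** Let $Q(J,E)$ be the coefficient of $z^{k-1}$ in the adjugate matrix of $H(J)-E+z$. Its entries are polynomials of degree at most $D-1$. Suppose that $E$ is a ground energy of multiplicity $k$, with projector $P$. Diagonalizing $H(J)$ gives
$$Q(J,E)=P\prod_{E_l>E}(E_l-E),$$
which is a nonzero multiple of $P$.

Choose $v_1,\dots,v_k$ whose projections span each of the $K$ ground spaces. A generic choice works. Every $\psi_i$ is then a value of the map
$$\Phi(J,E,c)=Q(J,E)\sum_{l=1}^kc_lv_l\in\mathbb C^D\cong\mathbb R^{2D},\qquad c\in\mathbb C^k .$$
This is a polynomial map of degree at most $D$ in $p=M+1+2k$ real variables.

As real vectors, any two of the $\psi_i$ form an angle of at least $\delta$. A uniformly random hyperplane through the origin separates them with probability at least $\delta/\pi$. Take $s=p+\lfloor(2\pi/\delta)\ln K\rfloor$ independent hyperplanes. Since $\binom K2e^{-s\delta/\pi}<1$, some choice gives the $K$ vectors distinct sign patterns with no zero entries.

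Composing the $s$ linear forms with $\Phi$ gives $s$ polynomials. Warren's theorem [9] states that $s\ge p$ real polynomials of degree at most $D$ in $p$ variables realize at most $(4eDs/p)^p$ such patterns. With $y=(\ln K)/p$, we obtain
$$e^y\le4eD\,(1+2\pi y/\delta)\le16\pi e\,(D/\delta)\,e^{y/2}.$$
Hence
$$\ln K\le2(M+1+2k)\ln(137D/\delta).$$

**Bound with a gap.** Cut $[-1,1]^M$ into at most $(17M/\delta\Delta)^M$ cells of side at most $\delta\Delta/(8M)$. In an occupied cell, fix one parent $H$, with ground energy $E$ and ground projector $P$.

Any other parent in that cell differs from $H$ by at most $\delta\Delta/8$ in norm, and so does its ground energy. Its ground state $\psi_i$ satisfies $\|(H-E)\psi_i\|\le\delta\Delta/4$, and therefore $\|(1-P)\psi_i\|\le\delta/4$.

Cover the unit ball of the range of $P$ by $(12/\delta)^{2k}$ balls of radius $\delta/4$. Each $\psi_i$ in the cell is within $\delta/2$ of a center, and no two can share a center. Thus
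$$K\le(17M/\delta\Delta)^M(12/\delta)^{2k}.$$

Taking the smaller bound and summing over $k\le g$ gives $\ln|\mathcal N|=O(\mathcal E)$. ∎

## Appendix B: Construction of the Hard Ground States

We prove Lemma 2. Constants depend only on the given Turing machine.

**1. Legal strings.** Use $S+m+1$ cells. Each carries a tape symbol and a mark. The mark is L, R, or a head with an internal state. The first $S$ cells form the work zone and use a fixed finite tape alphabet, which includes a special symbol $\circ$. The other cells allow only the tape symbols $1$ and $\circ$. A string is *legal* if it also obeys three rules:

- The marks read L…L, head, R…R, where either run may be empty.
- A $\circ$ is followed only by $\circ$.
- The start state occurs only in cell 1, over the symbol $\circ$.

All of these are constraints on single cells or adjacent pairs. For the first rule, allow only the pairs LL, L–head, head–R and RR, and forbid R in the first cell and L in the last.

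Exactly one legal string contains the start state, and we call it $|\varnothing\rangle$. Since $n\le2^S$, the number of legal strings is $\mathcal D=2^{O(S)}$.

**2. Weighted moves.** A move depends on the cell index, the head state and the symbol under the head. It rewrites that symbol, changes the state, shifts the head by at most one cell, and carries a complex weight. The moves implement the following program.

1. Sweep the work zone, writing $w$, $x$, and ordinary blanks distinct from $\circ$. The string $w$ is built into the cell-dependent rules. Each bit of $x$ is chosen by two alternative moves of weight $1/2$.
2. Compute $i=i(x)$ and $t(x)$, keeping a copy of $x$ on a separate track.
3. Shuttle between the zones, counting down, to write $1$ in cells $S+1,\dots,S+i$.
4. Repeat $t(x)$ times: walk to the first $\circ$, turn around with a move of weight $\alpha_i$, and return. This rule is local, because the first $\circ$ is in cell $S+i+1$.
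5. Turn the $1$'s back into $\circ$ from the right, and blank the work zone except for $x$. Enter a terminal state in cell 1. The resulting string is $|x\rangle$.

All other weights are one. No move enters the start state or leaves the terminal state, and moves that would create an illegal string are omitted.

The machine halts in space $S$, and $t(x)=2^{O(S)}$. The run for $x$ therefore has length $\tau_x\le\tau=2^{O(S)}$. Its total weight is $2^{-s}z_x$.

Let $W$ be the matrix of moves on the span of all legal strings, including those never reached from $|\varnothing\rangle$. The absolute values in each column of $W$ sum to at most one.

**3. The zero mode.** Set $\lambda=1-\delta/(2\tau)$ and $\Lambda=2\tau/(a\delta)$. Let $\Omega$ be the diagonal matrix equal to $\Lambda\sqrt{1-a^2}$ on the start state, $\Lambda a2^{s/2}$ on the terminal state, and $1$ otherwise. All its diagonal entries are at least one. Define
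$$F=(1-\lambda W)\,\Omega^{-1},\qquad A=(1-|\varnothing\rangle\langle\varnothing|)\,F .$$
The Neumann series shows that $F$ is invertible. Hence $\ker A$ is one-dimensional, and is spanned by
$$v=\frac{F^{-1}|\varnothing\rangle}{\Lambda}=\sqrt{1-a^2}\,|\varnothing\rangle+\frac a{2^{s/2}}\sum_x\lambda^{\tau_x}z_x|x\rangle+\frac\xi\Lambda .$$
Here $\xi$ collects the intermediate steps, and $\|\xi\|\le\|\xi\|_1\le\tau$. Therefore
$$\|v-\Psi_z\|\le a\tau(1-\lambda)+\tau/\Lambda\le\delta .$$
The normalization of $v$ is thus within trace distance $\delta$ of $\Psi_z$.

**4. The gap.** Each column of $(1-\lambda W)^{-1}$ has $\ell_1$ norm at most $1/(1-\lambda)$. Bounding the operator norm by the Frobenius norm gives
$$\|F^{-1}\|\le\frac{\Lambda2^{s/2}\sqrt{\mathcal D}}{1-\lambda}=\frac{2^{O(S)}}{a\delta^2}.$$
The operator $A^\dagger A$ equals $F^\dagger F$ minus a positive rank-one operator. By eigenvalue interlacing, its second-lowest eigenvalue is at least
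$$\|F^{-1}\|^{-2}\ge a^2\delta^42^{-O(S)}.$$

**5. Locality.** Let $A_y$ keep those rows of $A$ in which the head is in cell $y$. The $A_y$ have orthogonal ranges, so
$$A^\dagger A=\sum_yA_y^\dagger A_y .$$
A nonzero entry of $A_y$ connects strings that agree outside cells $y-1,y,y+1$. Its value is bounded by a constant and is determined by those cells. This includes the omission of the row $\varnothing$, which is identified by its head state.

Extend $A_y$ by the same rule to an operator $\tilde A_y$ on cells $y-2,\dots,y+2$. Set an entry to zero unless both strings obey all constraints inside this window. Every constraint that involves a changed cell lies in the window. Hence $\tilde A_y$ commutes with the projector onto legal strings, and it equals $A_y$ on their span. Define
$$H=\sum_y\tilde A_y^\dagger\tilde A_y+\sum_{\text{constraints}}(\text{projector onto a violation}).$$
This operator equals $A^\dagger A$ on the legal subspace and is at least one on its orthogonal complement.

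Encode each cell in a constant number of qubits, treating unused code words as violations. Pin any spare qubits with unit fields. Expand in Pauli strings, drop the identity, and divide by a constant so that all coefficients lie in $[-1,1]$.

The result has constant range $r_0$, and its unique ground state is proportional to $v$. For a large enough constant $C_0$, it fits on $n$ qubits and its gap is at least $(a\delta2^{-S})^{C_0}$. ∎
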